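\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bq{{\mathbb Q}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\bp{{\mathbb P}}
\newcommand\fq{{\mathbb F_q}}
\newcommand\sce{\mathscr E}
\newcommand\scf{\mathscr F}
\newcommand\scg{\mathscr G}
\newcommand\sch{\mathscr H}
\newcommand\sck{\mathscr K}
\newcommand\scl{\mathscr L}
\newcommand\scv{\mathscr V}
\newcommand\scc{\mathscr C}
\newcommand\sct{\mathscr T}
\newcommand\ol{\overline}
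\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\frob{Frob}

\title{Curves of genus four within $O(q^{1/4})$ of the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be an odd prime power. We show that some curve of genus $4$ over $\fq$ has at least $q+1+8\sqrt q-Cq^{1/4}$ rational points, where $C$ is an absolute constant. The same holds at the lower end of the Weil interval. We count curves in a three dimensional family with completely split Jacobians. The cohomology which could obstruct square root cancellation in this family turns out to be of Tate type, apart from a sparse set of cases, and it contributes with a favorable sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ denote the largest number of rational points on a curve of genus $g$ over $\fq$. Curves of genus $g$ are always smooth, projective and geometrically connected. For such a curve $X$ we write $a(X)=q+1-\#X(\fq)$, so that Weil's bound reads $|a(X)|\le 2g\sqrt q$.

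Serre asked whether, for fixed $g$, the difference $q+1+2g\sqrt q-N_q(g)$ stays bounded as $q$ varies \cite[\S4.3]{Ser20}. It does for $g\le2$. We study the case $g=4$, where Howe has given heuristic evidence for a positive answer \cite{How16}. The strongest published lower bound we know that applies to all large $q$ is due to Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler, who deduce it from the equidistribution theorem of Katz and Sarnak \cite{KS99}.

\begin{theorem}[{\cite[Corollary 2.3]{BHLR}}]\label{theorem:known}
Fix $g\ge2$ and $\varepsilon>0$. For all sufficiently large $q$, we have $N_q(g)\ge q+1+(2g-\varepsilon)\sqrt q$.
\end{theorem}

Our main theorem replaces the loss $\varepsilon\sqrt q$ by $O(q^{1/4})$ in genus $4$.

\begin{theorem}\label{theorem:main}
There are absolute constants $c,C>0$ with the following property. Let $q$ be an odd prime power, let $\sigma\in\{\pm1\}$, and let $Cq^{1/4}\le t\le\sqrt q$. Then there are at least $ct^6$ pairwise non-isomorphic curves $X$ of genus $4$ over $\fq$ with
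\[
\sigma\, a(X)\ge 8\sqrt q-t,
\]
and whose Jacobians are $\fq$-isogenous to products of elliptic curves. In particular, for all odd $q$,
\[
N_q(4)=q+1+8\sqrt q+O(q^{1/4}).
\]
\end{theorem}

The proof is completed in Section~\ref{section:proof}.

\begin{remark}
Theorem~\ref{theorem:main} does not answer Serre's question, which would require $t=O(1)$. The exponent $1/4$ is the limit of square root cancellation in our family. That family has about $q^3$ members, of which about $t^6$ should lie within $t$ of the Weil bound, and $t^6=q^{3/2}$ when $t=q^{1/4}$. The usual error term in Deligne's equidistribution theorem saves only one factor of $\sqrt q$, whereas we need to save three.
\end{remark}

\begin{remark}
Our curves are Klein four covers of an elliptic curve. The splitting of the Jacobian of such a cover is classical, see \cite{KR89} and \cite[\S6.2]{RR03}. Klein four covers of $\bp^1$ are used to search for genus $4$ curves with many points in \cite{How16}. The idea of studying sums over a group by convolving sheaves comes from Katz, see for instance \cite{Kat12}.
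\end{remark}

The proof has three components. First, to an elliptic curve $E$ and points $P_1+P_2+P_3=O$ we attach a genus $4$ curve whose Jacobian is isogenous to $E\times D_{P_1}\times D_{P_2}\times D_{P_3}$, where $D_P$ is an elliptic curve depending only on $E$ and $P$. Detecting extreme traces on the four factors leads to sums over a threefold, with coefficients in a tensor product of symmetric powers of degrees $n_0,\dots,n_3$. Second, we show that the only obstruction to square root cancellation is the top weight part $M(n)$ of $H^4_c$. Third, we determine the possible constituents of $M(n)$ by letting each of the four elliptic factors degenerate in turn. When the $l$th factor degenerates, we find that the Hodge--Tate weights of $M(n)$ either are nearly central or resemble those of cusp forms of weight $n_j+2$ with $j\ne l$. If the $n_i$ are far apart, the four conclusions together rule out all cusp forms. A computation at one split cusp then shows that Frobenius has nonnegative trace on $M(n)$. For a lower bound, this is as good as vanishing.

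In Section~\ref{section:background} we collect the results we cite, construct the curves, and compactify their parameter space. In Section~\ref{section:setup} we introduce the sheaves and the sums. We study the fibers of the four projections in Section~\ref{section:fibers}, and the representation $M(n)$ in Section~\ref{section:top}. We sum the estimates in Section~\ref{section:proof}.

\section{Background}\label{section:background}

\subsection{Key inputs from \'etale cohomology}\label{subsection:inputs}
Sheaves have coefficients in $\Lambda=\ol{\bq}_2$, which we identify with $\bc$. The cohomology of a variety is taken over an algebraic closure of its ground field. A \emph{constituent} is an irreducible subquotient, and a \emph{quadratic sheaf} is a lisse sheaf of rank one and order at most $2$. Implied constants are absolute unless a subscript indicates otherwise. We write $Y(2)=\bp^1-\{0,1,\infty\}$, call the three missing points cusps, and let $\scl$ be the sheaf $R^1$ of the Legendre family over $Y(2)$.

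We use the trace formula and Deligne's theory of weights \cite{Del80}, the decomposition theorem \cite[6.2.5]{BBD}, and the K\"unneth formula and semistable computation for nearby cycles \cite[\S\S3--4]{Ill94}. We also use the following four facts.

\begin{enumerate}[(F1)]
\item On a fixed variety $Z$ in characteristic $0$, a lisse sheaf $V$ satisfies $\dim H^*_c(Z,V)\ll_Z\operatorname{rank}V$. This follows by triangulating $Z(\bc)$.

\item Let $S$ be smooth over $\bz[1/2]$, and let $f:Z\to S$ be the complement of a relative normal crossings divisor in a smooth proper $S$-scheme. Every lisse sheaf on $Z$ is tame along the boundary, and $R^if_!$ takes it to a lisse sheaf \cite[\S4.7]{Kat80}.

\item Let $V$ be a subquotient of the cohomology of a variety over a number field, pure of weight $v$. It is Hodge--Tate above $2$ \cite{Fal88}. Normalize Hodge--Tate weights $h$ so that $\Lambda(-1)$ has $h=1$, and call the numbers $|2h-v|$ the \emph{offsets} of $V$. They are unchanged by duals, Tate twists, twists of finite order and finite extensions of the ground field. Constituents of the cohomology of a variety of dimension at most $2$ have offsets at most $2$.

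If $Z\to Y(2)$ is finite \'etale and $m\ge1$, then $H^*_c(Z,\sym^m\scl)$ is concentrated in degree $1$. It is an extension of the parabolic cohomology by the inertia invariants at the cusps. The latter have offset $0$. All offsets of the former equal $m+1$, by the Eichler--Shimura decomposition \cite[\S12]{Zuc79} and the Hodge--Tate comparison for the Kuga--Sato variety.

\item For complex analytic functions $f,g$ and constructible complexes $A,B$, the vanishing cycles satisfy $\phi_{f+g}(A\boxtimes B)\simeq\phi_fA\boxtimes\phi_gB$ along $f=g=0$, compatibly with monodromy \cite{Mas01}.
\end{enumerate}

\subsection{Definition of the family}
Let $Y$ be the $s$-line over $\bz[1/2]$ with the four \emph{cusps} $s=0,\pm1,\infty$ removed, and put $\delta=1-s^2$. Let $\sce\to Y$ be the elliptic curve
\[
E_s:\quad y^2=F(x)=x(x+\delta)(x+1).
\]
Its points of order two are $T_1=(0,0)$, $T_2=(-\delta,0)$ and $T_3=(-1,0)$. Write $\sct$ for their union, and put $\sce^\circ=\sce-\sce[2]$. For $P\in\sce-\sct$, set $\beta=\delta/x(P)$ and define
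\begin{equation}\label{equation:dp}
D_P:\quad y^2=(x-\beta)(x+\delta)(x+1).
\end{equation}
This is an elliptic curve over $\sce-\sct$, and $D_O=E_s$. The substitution $x\mapsto\delta/x$ identifies it with
\begin{equation}\label{equation:quartic}
y^2=\bigl(1-x/x(P)\bigr)F(x).
\end{equation}
It is the quadratic twist by $1+\beta$ of the Legendre curve with parameter
\[
\lambda(P)=s^2/(1+\beta).
\]
Thus $\lambda$ is the fractional linear function of $x(P)$ sending $T_1,T_3,T_2$ to $0,1,\infty$. The curve $D_P$ has multiplicative reduction along each $T_i$. For $T_2$ and $T_3$ this is visible in \eqref{equation:dp}. For $T_1$ it holds because $\lambda=0$ there and $1+\beta$ has a pole of even order.

\subsection{Constructing curves of genus $4$}

\begin{lemma}\label{lemma:curves}
Let $s\in Y(\fq)$, and let $P_1,P_2,P_3\in E_s(\fq)-E_s[2]$ have sum $O$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be signs with product $1$. There is a genus $4$ curve $X$ over $\fq$, with Jacobian isogenous to a product of elliptic curves, such that
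\[
a(X)=a(E_s)+\sum_{k=1}^3\epsilon_k\,a(D_{P_k}).
\]
Each isomorphism class of curves arises from $O(1)$ choices of $(s,P_k,\epsilon_k)$.
\end{lemma}

\begin{proof}
Write $P_k=(x_k,y_k)$, and put $m_1=P_1$, $m_2=-P_2$ and $m_3=P_1-P_2$. The function
\[
g_k(Z)=x_k-x(Z-m_k)
\]
has a double pole at $m_k$ and simple zeros at $m_k\pm P_k$. For $k=1,2,3$ these zeros form the three pairs among the distinct points $O,\,2P_1,\,-2P_2$. The sum of these three points is $m_1+m_2+m_3$, so $g_1g_2g_3$ is a constant times a square in $\fq(E_s)$.

We claim the constant is a square. Take a local parameter $z$ at $O$ with $dx/2y=(1+O(z))\,dz$. The leading terms of $g_1$ and $g_2$ are $2y_1z$ and $-2y_2z$. If $P_1\ne P_2$, then
\[
g_3(O)=x(P_1+P_2)-x(P_1-P_2)=-4y_1y_2/(x_1-x_2)^2.
\]
If $P_1=P_2$, the leading term of $g_3$ is $-z^{-2}$. In both cases the product has a square as its leading coefficient, which proves the claim. Moreover $x_1x_2x_3=\nu^2$, where $y=\mu x+\nu$ is the line through the $P_k$.

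Choose $d_k\in\fq^\times$ with quadratic character $\epsilon_k$. The square roots of the three functions $d_kg_k/x_k$ generate a geometrically connected $(\bz/2)^2$-cover $X\to E_s$. It has three branch points, so $X$ has genus $4$. After translation by $m_k$, the $k$th intermediate double cover is given by $y^2=F(x)$ and $u^2=d_k(1-x/x_k)$. By \eqref{equation:quartic}, its three quotients of degree $2$ over the $x$-line are $E_s$, a rational curve, and the twist of $D_{P_k}$ by $d_k$. Decomposing the Jacobians under the group actions gives the isogeny and the formula.

Finally, the order of the automorphism group of a genus $4$ curve is bounded independently of the characteristic \cite{Sti73}. A subgroup $(\bz/2)^2$ determines $j(E_s)$ and the branch points, whose differences are the $\pm2P_k$. This leaves $O(1)$ choices.
\end{proof}

\subsection{Compactifying the parameter space}\label{subsection:compactify}
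Let
\[
\pi:W=\{(P_1,P_2,P_3)\in\sce\times_Y\sce\times_Y\sce : P_1+P_2+P_3=O\}\to Y,
\]
with projections $p_k:W\to\sce$. Let $U\subset W$ be the open set where no $P_k$ lies in $\sct$. Its complement consists of nine smooth divisors. They cross normally, except along the six \emph{triple sections} on which $(P_1,P_2,P_3)$ is a permutation of $(T_1,T_2,T_3)$. We have four maps $U\to Y(2)$, namely $\lambda_0=s^2$ and $\lambda_k=\lambda(P_k)$.

For the rest of this subsection we work over $\bq$. Let $\ol\sce\to\bp^1$ be the minimal regular model of $\sce$. Its fibers at the cusps have type $I_{2a}$, with $a=1$ at $s=\pm1$ and $a=2$ at $s=0,\infty$. Call the component opposite to the identity component the \emph{middle component}.

The function $\lambda$ extends to a morphism $\ol\sce\to\bp^1$. To see this near a cusp, scale $x$ and label the roots of $F$ so that $e_1-e_2$ vanishes to order $a$ and $e_1-e_3$ is a unit. One of the six standard transforms of $\lambda$ is
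\[
\frac{(e_1-e_2)(x-e_3)}{(e_3-e_2)(x-e_1)}.
\]
It vanishes on the section $x=e_3$ and on all components other than the middle one. Its only pole is the section $x=e_1$, which is disjoint from these. The same formula shows that $\lambda$ has degree $2$ on the middle component. Removing from this component its two nodes and its two points of $\sct$ leaves a finite \'etale cover of $Y(2)$.

Let $\ol W$ be the closure of $W$ in the triple fiber product of $\ol\sce$. The smooth locus $\ol\sce{}^{\rm sm}$ acts on $\ol\sce$. So, where $P_k$ is a smooth point of its fiber, $(p_k,p_i)$ identifies $\ol W$ with $\ol\sce{}^{\rm sm}\times_{\bp^1}\ol\sce$. At a pair of nodes, $\ol\sce\times_{\bp^1}\ol\sce$ has the equation $a_1b_1=a_2b_2$ in Tate coordinates. The third point then has coordinate $a_1/b_2=a_2/b_1$, so $\ol W$ is a small resolution of this singularity. Hence $\ol W$ is smooth and projective, and its fibers over the cusps are reduced divisors with simple normal crossings.

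Let $\ol U$ be the blow up of $\ol W$ along the closures of the triple sections. Then $\ol U-U$ has simple normal crossings, and each $\lambda_i$ extends to $\ol U$. Stratify $\ol U$ by this divisor, over a number field large enough to define the geometrically connected strata. Each $\lambda_i$ maps a stratum $Z$ either into $Y(2)$ or to a cusp. Put
\[
J(Z)=\{i\in\{0,1,2,3\}:\lambda_i(Z)\subset Y(2)\}.
\]

\begin{lemma}\label{lemma:strata}
\begin{enumerate}
\item If $Z$ lies over a cusp of $Y$, then $J(Z)$ is a proper subset of $\{1,2,3\}$.
\item If $J(Z)=\{k\}$, then $Z\simeq Z'\times Z''$, where $\lambda_k$ factors through a finite \'etale map $Z'\to Y(2)$, and $Z''$ is a point or an open subset of $\bp^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The middle component has order $2$ in the component group, so three smooth points on it cannot have sum $O$. This proves (1).

If $J(Z)=\{0\}$, then $Z$ lies over a triple section. It is $Y$ or the product of $Y$ with a thrice punctured line. Next suppose $J(Z)=\{1\}$. Then $Z$ lies over a cusp, and $P_1$ ranges over the punctured middle component $Z'$. Use $(P_1,P_2)$ as coordinates. Since $P_1$ is not $2$-torsion, the divisors $P_2\in\sct$ and $P_3\in\sct$ do not meet here. Thus there are no point strata, and the one dimensional strata map isomorphically to $Z'$. On a two dimensional stratum, $P_2$ ranges over an open part of one component. This is neither the middle component nor the identity component, since otherwise $2$ or $3$ would lie in $J(Z)$. The remaining components miss $\sct$, so $Z=Z'\times\mathbb G_m$. The cases $k=2,3$ are symmetric.
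\end{proof}

\section{The general setup for counting curves}\label{section:setup}

\subsection{The sheaves and the sums}
Let $\sch$ on $Y$ and $\scv$ on $\sce-\sct$ be the sheaves $R^1$ of the families $E_s$ and $D_P$. They are pure of weight $1$. The geometric monodromy of $\sch$, and that of $\scv$ on each fiber, is Zariski dense in $\mathrm{SL}_2$. Let $\scf_m$ be the direct image of $\sym^m\scv$ on $\sce$. Its formation commutes with base change on $Y$.

Near $T_i$, Tate uniformization gives a filtration of $\scf_m$ with graded pieces
\begin{equation}\label{equation:filtration}
\chi^m,\quad j_!\chi^m(-1),\quad\dots,\quad j_!\chi^m(-m).
\end{equation}
Here $\chi$ is a quadratic sheaf, and $j_!$ is extension by zero across $T_i$. In particular, the stalk of $\scf_m$ on $T_i$ has rank $1$ and weight $0$.

Let $t_m(s)$ and $t_m(P)$ be the traces of Frobenius on $\sym^m\sch$ and on $\scf_m$, divided by $q^{m/2}$. For $m\ge1$, Deligne's theorem and the Euler characteristic formula for tame sheaves give
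\begin{equation}\label{equation:one-variable}
\sum_{s\in Y(\fq)}t_m(s)\ll m\sqrt q,\qquad\sum_{P\in E_s(\fq)}t_m(P)\ll m\sqrt q.
\end{equation}

For $n=(n_0,n_1,n_2,n_3)\in\bz_{\ge0}^4$, write $n'=(n_1,n_2,n_3)$. Put
\[
w=\sum_{i=0}^3n_i,\qquad w'=w-n_0,\qquad d(n)=\prod_{i=0}^3(n_i+1),\qquad d(n')=\prod_{k=1}^3(n_k+1).
\]
Define $\scf_{n'}=\bigotimes_kp_k^*\scf_{n_k}$ and $\scg^i=R^i\pi_*\scf_{n'}$. Let $L$ be the restriction of $\pi^*\sym^{n_0}\sch\otimes\scf_{n'}$ to $U$. It is lisse and pure of weight $w$, and it is a quadratic twist of $\bigotimes_i\lambda_i^*\sym^{n_i}\scl$. The sums we must estimate are
\[
S_s(n')=\sum_{P\in W_s(\fq)}\ \prod_{k=1}^3t_{n_k}(P_k),\qquad S(n)=\sum_{s\in Y(\fq)}t_{n_0}(s)\,S_s(n').
\]

\begin{definition}
Let $M(n)$ be the quotient of weight $w+4$ of the $\mathrm{Gal}(\ol\bq/\bq)$-representation $H^4_c(U_{\bq},L)$.
\end{definition}

The next lemma lets us pass from characteristic $0$ to every odd characteristic.

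\begin{lemma}\label{lemma:lisse}
The sheaves $\scg^i$ are lisse on $Y$, of rank $O(d(n'))$ and of weights at most $w'+i$. The sheaf $\scg^2$ is a successive extension of lisse sheaves, each of which is pure on all of $Y$.
\end{lemma}

\begin{proof}
Stratify $W$ by the nine divisors, and apply (F1) and (F2) to each stratum. For the open stratum, use the blow up along the triple sections. This gives the first assertion.

Away from the triple sections, $\scf_{n'}$ is locally a lisse sheaf tensored with an external product of middle extensions on two curves. It is therefore a shifted pure perverse sheaf on each fiber. Hence $H^2$ of a fiber with the six triple points removed has weights at least $w'+2$. So the quotient of $\scg^2$ by the image of the cohomology with supports in the triple sections is pure of weight $w'+2$.

By \eqref{equation:filtration}, near a triple section $\scf_{n'}$ is built from Tate twists of quadratic sheaves on closed subschemes smooth over $Y$. By relative purity, the cohomology with supports commutes with base change, and it is a successive extension of Tate twists of quadratic sheaves on $Y$.
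\end{proof}

\subsection{The degeneration at $s=1$}\label{subsection:cusp}
At $s=1$ the function $\delta$ is a uniformizer, and the fiber of $\ol\sce$ is split of type $I_2$. Let $A$ be its identity component and $B$ its middle component. Let $A^\circ$ and $B^\circ$ be their smooth parts, both isomorphic to $\mathbb G_m$ over $\bq$. We have $T_3\in A^\circ$ and $T_1,T_2\in B^\circ$.

The function $\beta$ vanishes on $A$, where \eqref{equation:dp} becomes the split nodal cubic $y^2=x^2(x+1)$. The component $B$ is the curve $\eta^2=1+\beta$, where $\eta=y(P)/x(P)$. Over $B$, the family \eqref{equation:dp} becomes
\begin{equation}\label{equation:limit}
y^2=x(x+1)(x-\beta).
\end{equation}
Let $\ol\scf_m$ be the middle extension to $B^\circ$ of the $m$th symmetric power of $R^1$ of this family.

Let $\tau(P)=T_3-P$. From $x(\tau P)=-(x(P)+\delta)/(x(P)+1)$ we see that $\tau$ acts on $B$ by $\beta\mapsto-\beta/(1+\beta)$. The substitution $x+1\mapsto(x+1)/\eta^2$ then shows that \eqref{equation:limit} is isomorphic over $\bq$ to its pullback by $\tau$. Hence
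\begin{equation}\label{equation:tau}
\tau^*\ol\scf_m\simeq\ol\scf_m.
\end{equation}

\begin{lemma}\label{lemma:nearby}
Stratify the fiber of $\ol W$ at $s=1$ by the intersections of its components. On each stratum, the nearby cycle complex of $\scf_{n'}$ is obtained by shifts, Tate twists and cones from the sheaves below, compatibly with the action of the Galois group of $\bq(\!(\delta)\!)$.
\begin{enumerate}[(a)]
\item On a stratum $B^\circ\times B^\circ$, where $P_i,P_j\in B^\circ$: the sheaf $\ol\scf_{n_i}\boxtimes\ol\scf_{n_j}$ and its restriction to the graph of $\tau$.
\item On a stratum $B^\circ$, where $P_i\in B^\circ$ and the other two points are nodes: the sheaf $\ol\scf_{n_i}$.
\item On the remaining strata, where all three points lie on $A$: constant sheaves on closed subvarieties isomorphic over $\bq$ to $\mathbb G_m^r$, with $0\le r\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
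Fix a stratum. Suppose $p_k$ maps it to $A^\circ$ or to a node. On the henselization of $\ol\sce$ along that locus, $D_P$ degenerates to a split torus. So $\scf_{n_k}$ has the filtration \eqref{equation:filtration} there, with $\chi$ trivial and $T_i=T_3$. We may therefore replace $p_k^*\scf_{n_k}$ by the constant sheaf, either on $\ol W$ or on the divisor $P_k=T_3$.

If instead $p_k$ maps the stratum to $B^\circ$, then $D_P$ has good reduction along $B^\circ-\sct$. Thus $\scf_{n_k}$ extends to a locally acyclic sheaf with special fiber $\ol\scf_{n_k}$.

In case (a) the model is a product of two smooth curves, and the divisor $P_k=T_3$ is the graph of $\tau$. Since $\tau$ exchanges the sections $T_1$ and $T_2$, both resulting sheaves are locally acyclic. In case (b) the model is the product of a smooth curve and a nodal curve, and the K\"unneth formula applies. In case (c) we have constant sheaves on $\ol W$, on the divisors $\{P_k=T_3\}\simeq\ol\sce$, and on the sections where two of these divisors meet. These schemes are semistable with split strata, so their nearby cycle sheaves on each stratum are sums of sheaves $\Lambda(-r)$.
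\end{proof}

\section{The cohomology of the fibers}\label{section:fibers}

\subsection{The convolution of two sheaves}
Suppose $n_2,n_3\ge1$, and consider the complex
\[
Rp_{1*}(p_2^*\scf_{n_2}\otimes p_3^*\scf_{n_3})
\]
on $\sce$. On the fiber of $p_1$ over a point of $\sce^\circ$, the two factors are irreducible and have disjoint nonempty sets of singularities. So over $\sce^\circ$ the complex is a lisse sheaf $\scc$ placed in degree $1$, pure of weight $n_2+n_3+1$. By the decomposition theorem, over $\bc$ the complex is a sum of shifted simple perverse sheaves, both on $\sce$ and on each $E_s$.

\begin{lemma}\label{lemma:convolution}
Work over $\bc$.
\begin{enumerate}
\item No constituent of $\scc|_{E_s\cap\sce^\circ}$ extends to a local system on $E_s$.
\item For $m\ge1$, the multiplicity of $\sym^m\scv$ in $\scc|_{E_s\cap\sce^\circ}$ is at most $2$. It is zero unless $m\in\{n_2,n_3\}$.
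\item Let $\Omega$ be a thin punctured tubular neighborhood of some $T_i$, taken over the complement in $Y(\bc)$ of small discs around the cusps. Let $\gamma\in\pi_1(\Omega)$ be the central loop around $T_i$. Then every constituent of the $\pi_1(\Omega)$-module $(\gamma-1)\scc$ has dimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A constituent as in (1) would be a rank one local system $\chi$ on $E_s$, and a shift of it would be a summand of our complex. After tensoring with $\chi^{-1}$, the complex would have hypercohomology in three degrees. This hypercohomology equals $H^*(E_s,\scf_{n_2}\otimes\chi)\otimes H^*(E_s,\scf_{n_3}\otimes\chi)$, which is concentrated in degree $2$. This proves (1).

Let $\Phi$ be the space of vanishing cycles of the complex at $P_1=T_i$. Only the two points $(P_2,P_3)=(T_j,T_k),(T_k,T_j)$ contribute, where $\{i,j,k\}=\{1,2,3\}$. The vanishing cycles of $\scf_m$ at a point of $\sct$ form a single unipotent Jordan block $J_m$ of size $m$. So (F4) gives
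\[
\Phi\simeq(J_{n_2}\otimes J_{n_3})^{\oplus2}.
\]
The Jordan blocks of $J_{n_2}\otimes J_{n_3}$ have distinct sizes. Each copy of $\sym^m\scv$ in $\scc$ gives a direct summand $J_m$ of $\Phi$, so there are at most two copies.

The multiplicity in (2) does not depend on $s$, so we may compute it over an algebraic closure of $\bq(\!(\delta)\!)$. If it is positive, then $\ol\scf_m$ is a summand of the nearby cycles of $\scc$ on a dense open subset of $B$. Apply Lemma~\ref{lemma:nearby} with $n_1=0$, and push forward along the proper map $p_1$. The geometric constituents we obtain at the generic point of $B$ are constant, or $\tau^*\ol\scf_{n_2}$, or $\tau^*\ol\scf_{n_3}$. Comparing ranks finishes (2).

For (3), note that $(\gamma-1)\scc$ is a subquotient of $\Phi$, viewed now as a $\pi_1(\Omega)$-module. Filter both sheaves as in \eqref{equation:filtration} along the sections $T_j$ and $T_k$. By (F4), each product of graded pieces has vanishing cycles of dimension at most $1$. Hence all constituents of $\Phi$ have dimension $1$.
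\end{proof}

\begin{corollary}\label{corollary:sums}
Suppose $n_1,n_2,n_3\ge1$. Then $\scg^4=0$ and $\scg^3$ has rank at most $2$, so that
\begin{equation}\label{equation:equal}
S_s(n')\ll d(n')\,q+q^{3/2}.
\end{equation}
If moreover $n_1,n_2,n_3$ are not all equal, then $\scg^3=0$, and
\begin{align}
S_s(n')&\ll d(n')\,q,\label{equation:pointwise}\\
S(n)&=q^2\mu(n)+O\bigl(d(n)\,q^{3/2}\bigr).\label{equation:total}
\end{align}
Here $\mu(n)=q^{-(w+4)/2}\tr(\frob_q\mid M(n))$ satisfies $|\mu(n)|\le\dim M(n)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:lisse}, the ranks can be computed over $\bc$. Use the Leray spectral sequence for $p_1:W_s\to E_s$. The sheaf $R^2p_{1*}$ has finite support. Hence $\scg^4_s=0$, and $\scg^3_s$ is a quotient of the coinvariants of $\sym^{n_1}\scv\otimes\scc$. If the $n_k$ are not all equal, we can relabel them so that $n_1\notin\{n_2,n_3\}$. Lemma~\ref{lemma:convolution}(2) now gives the assertions on ranks, and the trace formula gives \eqref{equation:equal} and \eqref{equation:pointwise}.

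For \eqref{equation:total}, consider the groups $H^i_c(W,\pi^*\sym^{n_0}\sch\otimes\scf_{n'})$. By Lemma~\ref{lemma:lisse} and (F2), they are the same in characteristic $0$ and in every odd characteristic. They have dimension $O(d(n))$ and vanish for $i\ge5$. Those with $i\le3$ go into the error term.

The group with $i=4$ is $H^2_c(Y,\sym^{n_0}\sch\otimes\scg^2)$, which is a Tate twist of a quotient of a stalk. By Lemma~\ref{lemma:lisse}, each of its constituents is pure of one and the same weight at all odd primes. Its part of weight $w+4$ is $M(n)$, because $W-U$ has relative dimension $2$ and the sheaf has weights at most $w-1$ there. The parts of lower weight go into the error term.
\end{proof}

\subsection{The four projections}
From now until Section~\ref{section:proof} we work in characteristic $0$. Put $f_0=\pi:U\to Y$, and $f_k=\lambda_k:U\to Y(2)$ for $k=1,2,3$.

\begin{proposition}\label{proposition:projections}
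Let $l\in\{0,1,2,3\}$. If $l=0$, assume that $n_1,n_2,n_3$ are positive and not all equal. If $l\ne0$, assume that $n_i\ge1$ for all $i\ne l$. Let $U_z$ be a general fiber of $f_l$. Then the Gysin map
\[
H^2_c(U_z,L)(-1)\to M(n)
\]
is surjective, and it factors through the monodromy coinvariants. Dually, the weight $w+2$ part of $H^2(U,L)$, which is a Tate twist of $M(n)^\vee$, injects into $H^2(U_z,L)$.
\end{proposition}

\begin{proof}
It suffices to show that $R^4f_{l!}L=0$, and that $R^3f_{l!}L$ has weights at most $w+2$ on a dense open set. Indeed, $H^1_c$ of the latter sheaf then has weights at most $w+3$, so $M(n)$ comes from $H^2_c$ of $R^2f_{l!}L$. For $l=0$ both statements follow from Corollary~\ref{corollary:sums}, since the boundary $W_s-U_s$ contributes only weights at most $w+1$.

By symmetry we may now take $l=1$. The map $p_1$ fibers $U_z$ over the curve $\Gamma_z=\{\lambda=z\}$ in $\sce-\sct$. On $\Gamma_z$ we have
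\[
\beta=s^2/z-1\qquad\text{and}\qquad(y/x)^2=(1+\beta)^2(1-z)/\beta.
\]
So $\Gamma_z$ is irreducible and dominates $Y$. It crosses the zero section transversally, since $\lambda=s^2$ on that section. As $R^2p_{1!}L$ has finite support on $\Gamma_z$, we get $H^4_c(U_z,L)=0$. For the same reason, the weight $w+3$ part of $H^3_c(U_z,L)$ is a quotient of the coinvariants of
\[
V=\sym^{n_0}\sch\otimes\sym^{n_1}\scv\otimes\scc
\]
under $\Pi=\pi_1(\Gamma_z\cap\sce^\circ)$. We must show that these coinvariants vanish for general $z$.

Work over $\bc$, and suppose they do not vanish. The image of $\Pi$ in $\pi_1(\sce^\circ)$ is normal and $V$ is semisimple. So $V^\Pi$ is a nonzero local system on $\sce^\circ$. By self-duality of the symmetric powers, there are an irreducible summand $\sck$ of $\sym^{n_1}\scv\otimes V^\Pi$ and a nonzero map
\begin{equation}\label{equation:product}
\sym^{n_0}\sch\otimes\sck\to\scc.
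\end{equation}
The group $\Pi$ acts on $\sck$ through $\pm1$, and it acts irreducibly on $\sym^{n_0}\sch$. Hence the source of \eqref{equation:product} is irreducible, and the map is injective.

We claim that $\sck$ extends to a local system on $\sce$. A loop around the zero section lies in $\Pi$ and acts trivially on $\scv$, so it acts trivially on $\sck$. Next take $\Omega$ and $\gamma$ as in Lemma~\ref{lemma:convolution}(3). For general $z$ close to $\lambda(T_i)$, the set $\Gamma_z\cap\Omega$ is a finite covering space of the base of $\Omega$. The fundamental group of one of its components acts on $\sck$ through $\pm1$, and irreducibly on $\sym^{n_0}\sch$. Now
\[
\sym^{n_0}\sch\otimes(\gamma-1)\sck\subset(\gamma-1)\scc
\]
and $n_0\ge1$, so Lemma~\ref{lemma:convolution}(3) forces $(\gamma-1)\sck=0$. This proves the claim. Restricting \eqref{equation:product} to a fiber $E_s$ now contradicts Lemma~\ref{lemma:convolution}(1).
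\end{proof}

\begin{corollary}\label{corollary:average}
Let $l\in\{1,2,3\}$, and fix $n_i\ge1$ for $i\ne l$. Then
\[
\sum_{n_l\ge0}(n_l+1)\dim M(n)\ll\prod_{i\ne l}(n_i+1).
\]
\end{corollary}

\begin{proof}
Fix the parity of $n_l$. Then $L=f_l^*\sym^{n_l}\scl\otimes L'$ with $L'$ independent of $n_l$. By Proposition~\ref{proposition:projections}, $\dim M(n)$ is at most the geometric multiplicity of $\sym^{n_l}\scl$ in the generic stalk of $R^2f_{l!}L'$. The sheaves $\sym^{n_l}\scl$ are irreducible and pairwise non-isomorphic, and (F1) bounds the dimension of this stalk.
\end{proof}

\section{The top weight cohomology}\label{section:top}

For $\kappa>0$, call a tuple of integers \emph{$\kappa$-separated} if its entries are at least $\kappa$ and differ pairwise by at least $\kappa$. Call $n$, or $n'$, \emph{admissible} if $n_1\equiv n_2\equiv n_3\pmod2$. Our goal is Proposition~\ref{proposition:tate} below.

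\subsection{Cohomology of the boundary strata}
We use the strata of $\ol U$ from \S\ref{subsection:compactify}, and enlarge the ground field whenever convenient. For $J\subset\{0,1,2,3\}$, put $n_J=\sum_{j\in J}n_j$ and $L_J=\bigotimes_{j\in J}\lambda_j^*\sym^{n_j}\scl$.

\begin{lemma}\label{lemma:local}
Let $Z$ be a stratum, $\iota:Z\to\ol Z$ its inclusion in its closure, and $\chi$ a quadratic sheaf on $Z$. Let $Z'\subset\ol Z-Z$ be a stratum, and put $I=J(Z)-J(Z')$. Then $R^b\iota_*(L_{J(Z)}\otimes\chi)|_{Z'}$ is a successive extension of sheaves $L_{J(Z')}\otimes\chi'(-r)$, with $\chi'$ quadratic and
\[
2r=n_I\pm m+O(1).
\]
Here $\sym^m$ is a summand of the $\mathrm{SL}_2$-module $\bigotimes_{i\in I}\sym^{n_i}$. The number of pieces is at most a constant times the number of irreducible summands of this module.
\end{lemma}

\begin{proof}
The factor $L_{J(Z')}$ is lisse near $Z'$, so the projection formula removes it. What remains is $V=L_I\otimes\chi$. Near $Z'$ it is a successive extension of Tate twists of one quadratic sheaf $\chi'$. If $\chi'$ is ramified along a boundary divisor through $Z'$, the direct images vanish on $Z'$.

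Otherwise the local monodromy is unipotent. The direct images are then computed by the Koszul complex of the logarithms of monodromy around the at most three divisors through $Z'$. Let $\mathcal N$ be the sum of these logarithms. For $i\in I$, the pullback under $\lambda_i$ of a parameter at the cusp is a unit times a nontrivial monomial. So $\mathcal N$ acts nontrivially on each $\lambda_i^*\scl$. By the Clebsch--Gordan rule, each summand $\sym^m$ gives one line of weight $n_I-m$ in the kernel of $\mathcal N$, and one line of weight $n_I+m$ in its coinvariants. The Koszul cohomology is built from subquotients of a bounded number of bounded Tate twists of these two spaces.
\end{proof}

Say that a pure representation is \emph{of type $J$} if each of its offsets is either $O(1)$ or $n_j+O(1)$ for some $j\in J$.

\begin{lemma}\label{lemma:boundary}
Let $Z$ be a boundary stratum, $J=J(Z)$, and $\chi$ a quadratic sheaf on $Z$. Let $V$ be a constituent of $H^*_c(Z,L_J\otimes\chi)$.
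\begin{enumerate}
\item If $|J|\le1$, then $V$ is of type $J$.
\item If $|J|=2$, then $V$ is of type $J$ or has weight $n_J+O(1)$.
\item If $|J|=3$, then $V$ is of type $J$, or has weight $n_J+O(1)$, or has weight $n_J\pm n_j+O(1)$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ is empty, then $V$ occurs in the cohomology of a double cover of $Z$, and $\dim Z\le2$. If $|J|=1$, write $Z=Z'\times Z''$ as in Lemma~\ref{lemma:strata}(2). After a finite extension of the ground field, $\chi$ is an external product. So (1) follows from the K\"unneth formula and (F3), applied to a double cover of $Z'$.

We prove (2) and (3) by induction on $\dim Z$. The image of $H^a_c(Z,L_J\otimes\chi)$ in $H^a(Z,L_J\otimes\chi)$ is pure of weight $n_J+a$. Every constituent of the kernel occurs in a group $H^*_c(Z',R^b\iota_*(L_J\otimes\chi))$, for some stratum $Z'\subset\ol Z-Z$. Apply Lemma~\ref{lemma:local}. If $|J(Z')|\le1$, we conclude by (1). If $J(Z')=J$, the Tate twist is bounded and we conclude by induction. In the remaining case $|J|=3$ and $J(Z')=J-\{j\}$. Then $2r=n_j\pm n_j+O(1)$, and we conclude by (2). The induction has at most two steps, so the constants remain absolute.
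\end{proof}

\subsection{Comparing the four degenerations}
Let $\Delta_l\subset\ol U$ be the fiber of $f_l$ over a cusp, and let $\iota:U\to\ol U$ be the inclusion. By proper base change, restriction from $H^2(U,L)$ to the generic fiber of $f_l$ factors through $H^2(\Delta_l,R\iota_*L)$. So, under the hypotheses of Proposition~\ref{proposition:projections}, we have a Galois equivariant injection
\begin{equation}\label{equation:injection}
M(n)^\vee(-w-3)\hookrightarrow H^2(\Delta_l,R\iota_*L),
\end{equation}
whose source is pure of weight $w+2$. The target is built from subquotients of the groups $H^*_c(Z,R^b\iota_*L)$, for the strata $Z\subset\Delta_l$. All of these strata have $l\notin J(Z)$.

\begin{lemma}\label{lemma:dimension}
If $n_1,n_2,n_3$ are positive and not all equal, then
\[
\dim M(n)\ll\sum_{k=1}^3\frac{d(n)}{n_k+1}.
\]
\end{lemma}

\begin{proof}
Use \eqref{equation:injection} with $l=0$. By Lemma~\ref{lemma:strata}(1), for each stratum $Z\subset\Delta_0$ there is some $k\ge1$ outside $J(Z)$. A module $V\otimes\sym^{n_k}$ has at most $\dim V$ irreducible summands. So Lemma~\ref{lemma:local} shows that $R^b\iota_*L|_Z$ has rank $O(d(n)/(n_k+1))$. Now apply (F1).
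\end{proof}

\begin{proposition}\label{proposition:offsets}
There are absolute constants $\kappa_0$ and $\kappa_1$ such that, if $n$ is $\kappa_1$-separated, then every offset of $M(n)$ is at most $\kappa_0$.
\end{proposition}

\begin{proof}
Fix $l$, and let $V$ be a constituent of the source of \eqref{equation:injection}. It occurs in some $H^*_c(Z,L_J\otimes\chi)(-r)$, with $Z\subset\Delta_l$, $J=J(Z)$, and $r$ as in Lemma~\ref{lemma:local}. We claim that $V$ is of type $J$. If it is not, then Lemmas~\ref{lemma:local} and~\ref{lemma:boundary} leave two possibilities.
\begin{itemize}
\item The complement of $J$ is a pair $\{l,i\}$, and $V$ has weight $w\pm m+O(1)$ with $m\ge|n_l-n_i|$.
\item The complement of $J$ is $\{l\}$, and $V$ has weight $w\pm n_l+O(1)$ or $w\pm n_l\pm n_j+O(1)$ with $j\ne l$.
\end{itemize}
If $\kappa_1$ is large, none of these weights equals $w+2$. This proves the claim.

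Thus, for every $l$, each offset of $M(n)$ is either $O(1)$ or $n_j+O(1)$ with $j\ne l$. Suppose some offset is $n_j+O(1)$. Taking $l=j$, we find that it is also $O(1)$ or $n_i+O(1)$ with $i\ne j$. This is impossible when $\kappa_1$ is large.
\end{proof}

\subsection{Computing the Galois action}
Fix an absolute constant $\kappa>\max(\kappa_0,\kappa_1,1)$. From now on, \emph{separated} means $\kappa$-separated.

\begin{proposition}\label{proposition:tate}
Let $n$ be admissible and separated. If $w$ is odd, then $M(n)=0$. If $w$ is even, then every constituent of the $\mathrm{Gal}(\ol\bq/\bq)$-representation $M(n)$ is $\Lambda(-2-w/2)$. In particular, $\mu(n)=\dim M(n)\ge0$ for every odd $q$.
\end{proposition}

\begin{proof}
As we saw in the proof of Corollary~\ref{corollary:sums}, $M(n)$ is a quotient of the stalk of $\sym^{n_0}\sch\otimes\scg^2(-1)$ over $\bq(\!(\delta)\!)$, equivariantly for the Galois group of this field. The stalk of $\sym^{n_0}\sch$ is a successive extension of representations $\Lambda(-r)$, because $E_s$ has split multiplicative reduction at $s=1$. The stalk of $\scg^2$ is computed by Lemma~\ref{lemma:nearby}. Using \eqref{equation:tau}, we see that each constituent of $M(n)$ is a Tate twist of $\Lambda$, or a Tate twist of a constituent of one of
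\[
H^*_c(B^\circ,\ol\scf_{n_i}),\qquad H^*_c(B^\circ,\ol\scf_{n_i})\otimes H^*_c(B^\circ,\ol\scf_{n_j}),\qquad H^*_c(B^\circ,\ol\scf_{n_i}\otimes\ol\scf_{n_j}),
\]
with $i\ne j$ in $\{1,2,3\}$. We examine these using (F3).

The first group is an extension of a parabolic cohomology group, with offset $n_i+1$, by the invariant lines at the two nodes. The Galois group acts trivially on these lines, since the nodes are rational and \eqref{equation:limit} has split reduction there. Consequently, each constituent of the second group is trivial, or has its offsets among
\[
n_i+1,\qquad n_j+1,\qquad|n_i-n_j|,\qquad n_i+n_j+2.
\]

For the third group, first remove $T_1$ and $T_2$. The sheaf becomes a sum of Tate twists of symmetric powers of degrees $m\ge|n_i-n_j|$. Each $m$ is even, since $n$ is admissible. The parabolic parts have offsets $m+1$. The four punctures are rational, and the Galois group acts on the invariant line at each of them by the $m$th power of a quadratic character, hence trivially. On the stalks of $\ol\scf_{n_i}\otimes\ol\scf_{n_j}$ at $T_1$ and $T_2$, it acts by the $(n_i+n_j)$th power of a quadratic character, which is again trivial.

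So each constituent of $M(n)$ either is some $\Lambda(-r)$ or has all its offsets at least $\kappa$. Proposition~\ref{proposition:offsets} excludes the second case, and purity gives $2r=w+4$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

To use the sign in Proposition~\ref{proposition:tate}, we need a test function with nonnegative Fourier coefficients. Let $\theta\in[0,\pi]$ parameterize the conjugacy classes of $\mathrm{SU}(2)$, and let $\chi_m(\theta)=\sin((m+1)\theta)/\sin\theta$ be the irreducible characters.

\begin{lemma}\label{lemma:test}
For $N\ge1$, there is a function $\varphi=\sum_{m\ge0}c_m\chi_m$, supported in $\theta\le2/N$, such that $0\le\varphi\ll N^3$, $c_0=1$, and
\[
0\le c_m\ll_e(m+1)(1+m/N)^{-e}\qquad\text{for every }e\ge0.
\]
\end{lemma}

\begin{proof}
Fix a nonzero smooth even function $\psi_1\ge0$ supported in $[-1,1]$. Let $\psi$ be the multiple of $\psi_1(N\theta)$ with integral $1$ for the Haar probability measure, so that $\psi\ll N^3$. Write $\psi=\sum b_m\chi_m$. The $b_m$ are real, and $|\chi_m|\le m+1$. Applying the Laplacian $e$ times to $\psi$ gives a function of $L^1$ norm $O_e(N^{2e})$. Hence $b_m\ll_e(m+1)(1+m/N)^{-e}$. The convolution $\varphi=\psi*\psi$ has $c_m=b_m^2/(m+1)$, and it has the required properties.
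\end{proof}

We will use the following consequences:
\begin{equation}\label{equation:moments}
\begin{gathered}
\sum_mc_m\ll N^2,\qquad\sum_m(m+1)c_m\ll N^3,\qquad\sum_mc_m^3\ll N^4,\\
\sum_{|m-m'|<\kappa}(m+1)(m'+1)c_mc_{m'}\ll N^5.
\end{gathered}
\end{equation}
Write $c(n)=\prod_{i=0}^3c_{n_i}$ and $c(n')=\prod_{k=1}^3c_{n_k}$. For $\sigma=\pm1$, define
\[
\Sigma=\sum_{n\text{ admissible}}\sigma^wc(n)S(n).
\]
All series here and below converge absolutely.

\begin{proposition}\label{proposition:lower}
If $1\le N\le q^{1/8}$, then $\Sigma\ge q^3\bigl(1-O(N^4/\sqrt q)\bigr)$.
\end{proposition}

\begin{proof}
For a sign $\epsilon$, put $\varphi_\epsilon(s)=\sum_m\epsilon^mc_mt_m(s)$. This equals $\varphi(\theta)$, where $\epsilon\,a(E_s)=2\sqrt q\cos\theta$, so it is nonnegative. By \eqref{equation:one-variable} and \eqref{equation:moments},
\begin{equation}\label{equation:mass}
\sum_{s\in Y(\fq)}\varphi_\sigma(s)=q+O(N^3\sqrt q).
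\end{equation}

\emph{The terms in which $n'$ is not separated.} After summing over $n_0$, these terms give
\[
\sum_s\varphi_\sigma(s)\sum_{n'}\sigma^{w'}c(n')S_s(n').
\]
We estimate the inner sum for each $s$. The term $n'=0$ is $\#E_s(\fq)^2=q^2+O(q^{3/2})$. If some $n_k$ is zero, then $S_s(n')$ is a product of two sums over $E_s(\fq)$. By \eqref{equation:one-variable}, the terms with exactly one or exactly two nonzero entries therefore contribute $O(N^3q^{3/2}+N^6q)$.

In the remaining terms all entries are positive, and either one entry or the difference of two entries is less than $\kappa$. By \eqref{equation:equal}, \eqref{equation:pointwise} and \eqref{equation:moments}, these contribute $O(N^8q+N^4q^{3/2})$. Since $N^4\le\sqrt q$, we conclude from \eqref{equation:mass} that this part of $\Sigma$ equals $q^3(1+O(N^4/\sqrt q))$.

\emph{The terms in which $n'$ is separated.} Here we apply \eqref{equation:total}. The error terms add up to $O(N^{12}q^{3/2})$. It remains to bound $q^2\sum\sigma^wc(n)\mu(n)$ from below. There are three cases.
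\begin{enumerate}
\item The tuple $n$ is separated. Then $\sigma^wc(n)\mu(n)\ge0$, by Proposition~\ref{proposition:tate}.
\item We have $n_0<\kappa$. By Lemma~\ref{lemma:dimension} and \eqref{equation:moments}, the sum of $c(n)\dim M(n)$ over these terms is $O(N^2\cdot N^3\cdot N^3)=O(N^8)$.
\item We have $n_0\ge\kappa$ and $|n_0-n_k|<\kappa$ for some $k\ge1$. Write $\{1,2,3\}=\{j,k,l\}$, and sum over $n_l$ first. By Corollary~\ref{corollary:average} and $c_{n_l}\ll n_l+1$, the sum of $c(n)\dim M(n)$ over these terms is
\[
\ll\sum_{|n_0-n_k|<\kappa}(n_0+1)(n_k+1)c_{n_0}c_{n_k}\sum_{n_j}(n_j+1)c_{n_j}\ll N^8.
\]
\end{enumerate}
So this part of $\Sigma$ is at least $-O(N^8q^2+N^{12}q^{3/2})$, which is $-O(N^4q^{5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $N=4q^{1/4}t^{-1/2}$, so that $4\le N\le4C^{-1/2}q^{1/8}$. If $C$ is large enough, Proposition~\ref{proposition:lower} gives $\Sigma\ge q^3/2$.

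For $P\in E_s(\fq)$, put $\varphi_\epsilon(P)=\sum_m\epsilon^mc_mt_m(P)$. If $P\notin\sct$, this equals $\varphi(\theta)$, where $\epsilon\,a(D_P)=2\sqrt q\cos\theta$. If $P\in\sct$, it is $O(1)$, because $|t_m(P)|=q^{-m/2}$. Averaging over signs with product $1$ selects the admissible tuples, so
\begin{equation}\label{equation:count}
\Sigma=\frac14\sum_{\epsilon_1\epsilon_2\epsilon_3=1}\ \sum_{(s,P)\in W(\fq)}\varphi_\sigma(s)\prod_{k=1}^3\varphi_{\sigma\epsilon_k}(P_k).
\end{equation}

We discard the terms in which some $P_k$ is $2$-torsion. In such a term, bound two of the three factors in the product by $O(N^3)$. By \eqref{equation:one-variable} we have $\sum_P|\varphi_\epsilon(P)|\ll q$. Together with \eqref{equation:mass}, this shows that the discarded terms contribute $O(N^6q^2)$. This is at most $q^3/4$ in absolute value when $C$ is large.

Each remaining term of \eqref{equation:count} is nonnegative and $O(N^{12})$. So the number of positive terms is $\gg q^3N^{-12}\gg t^6$. For each of them, all four angles are at most $2/N$. The curve $X$ given by Lemma~\ref{lemma:curves} then satisfies
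\[
\sigma\,a(X)\ge8\sqrt q\cos(2/N)\ge8\sqrt q-16\sqrt q/N^2=8\sqrt q-t.
\]
Each isomorphism class occurs $O(1)$ times, which proves the first assertion.

For the assertion on $N_q(4)$, take $\sigma=-1$ and $t=Cq^{1/4}$, and use Weil's upper bound. The finitely many $q<C^4$ are absorbed in the implied constant.
\end{proof}

\end{document}
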